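\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}

\newcommand{\dproblem}[3]{%
\begin{center}
\begin{tabular}{@{}lp{0.72\textwidth}@{}}
\multicolumn{2}{@{}l}{\textbf{#1}}\\
Input: & #2\\
Problem: & #3
\end{tabular}
\end{center}}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\polyt}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Short proofs for subpower membership]{Short proofs for the subpower membership problem for semigroups}
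\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed finite semigroup $S$, the problem $\smp(S)$ is to decide whether a tuple in $S^n$ is a product of given tuples. Bulatov, Kozik, Mayr, and Steindl determined its complexity for full transformation semigroups and for commutative semigroups. We give short proofs of both theorems. On three or more letters, \pspace-hardness follows directly from the definition of \pspace, because one step of a Turing machine is one multiplication by a generator. On two letters, it suffices to delete coordinates until the problem becomes linear. In the tractable commutative case, an instance is solved either by trying products of bounded length or by one membership test in an abelian group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{subpower membership problem}, due to Willard (see~\cite{BKMS}), concerns membership in direct powers of a fixed finite algebra. For a finite semigroup $S$ it reads as follows.
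\dproblem{SMP($S$)}{$A\subseteq S^n$ and $b\in S^n$}{Does $b$ belong to the subsemigroup $\gen{A}$ generated by $A$?}

Bulatov, Kozik, Mayr, and Steindl~\cite{BKMS} proved two main theorems on this problem, and we reprove both in full. The first is about the semigroup $T_m$ of all transformations of $m$ letters.

\begin{thm}[\cite{BKMS}]\label{thm:tn}
The problem $\smp(T_m)$ belongs to \polyt{} if $m=2$ and is \pspace-complete if $m\geq 3$.
\end{thm}

We know of three earlier proofs of hardness, each of which starts from another \pspace-complete problem. The one in~\cite{BKMS} encodes Kozen's composition problem~\cite{Kozen}. Steindl~\cite{Steindl} encodes quantified 3SAT. Both use several kinds of generators, together with extra coordinates that control the order in which these are multiplied. Fleischer, Stober, Thumm, and Wei\ss~\cite{FSTW} encode local moves in nondeterministic constraint logic, and so depend on the hardness theorem of Hearn and Demaine~\cite{HD}. The last two proofs work already for the six-element Brandt monoid $B_2^1\leq T_3$.

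Our proof in Section~\ref{sec:full} needs neither an intermediate problem nor control coordinates. As in the earlier proofs, a coordinate stores a bit, and a third letter records a failed test. We combine this with the classical simulation of a Turing machine by one operator per instruction and tape position, known from Petri nets~\cite{JLL} and propositional planning~\cite{Bylander}. The point is that each such operator already is a tuple over $T_3$.

For $T_2$ we keep from~\cite{BKMS} the idea of finding the last non-invertible factor by linear algebra. We then observe that the coordinates on which this factor is constant can simply be deleted. This removes the preprocessing of the generators, the modification of the target, and the argument that undoes this modification.

The second theorem is a dichotomy. Its terms are defined in Sections~\ref{sec:nil} and~\ref{sec:clifford}.

\begin{thm}[\cite{BKMS}]\label{thm:comm}
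For a finite commutative semigroup $S$ the following are equivalent:
\begin{enumerate}
\item\label{c:ext} $S$ has an ideal $C$ such that $C$ is a Clifford semigroup and $S/C$ is nilpotent;
\item\label{c:ideal} the smallest ideal containing all idempotents of $S$ is a Clifford semigroup;
\item\label{c:group} $\gen{a}$ is a group whenever $a,e\in S$ satisfy $e^2=e$ and $ea=a$;
\item\label{c:embed} $S$ embeds into $C\times N$ for some Clifford semigroup $C$ and some nilpotent semigroup $N$.
\end{enumerate}
If they hold, then $\smp(S)$ is in \polyt. If they fail, then $\smp(S)$ is \np-complete.
\end{thm}

In~\cite{BKMS} the tractable case passes through two reductions: from $S$ to a Clifford semigroup, and from there, by Clifford's structure theorem, to a group. It ends with an algorithm based on stabilizer chains. That route also covers some non-commutative semigroups. We use commutativity from the start, and need neither the first reduction, nor the structure theorem, nor stabilizer chains. The device of discarding useless generators and multiplying the others by an idempotent is taken from~\cite{BKMS}; see~\cite{Beaudry,FSTW} for related reductions to a subgroup. The embedding in~\eqref{c:embed} is also from~\cite{BKMS}. So are the short arguments for Theorem~\ref{thm:pspace} and Lemmas~\ref{lma:np} and~\ref{lma:hard}, which we include for completeness. The proof of Theorem~\ref{thm:comm} is finished in Section~\ref{sec:comm}.

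Only two results from complexity theory are quoted: nondeterministic polynomial space equals \pspace~\cite{Savitch}, and Exact Cover is \np-complete~\cite{Karp}. We put $[n]:=\{1,\dots,n\}$ and write $a(i)$ for the $i$-th entry of a tuple $a$. Transformations act on the right.

\section{Full transformation semigroups}\label{sec:full}

We begin with the upper bound.

\begin{thm}\label{thm:pspace}
If $S$ is a finite semigroup, then $\smp(S)$ belongs to \pspace.
\end{thm}

\begin{proof}
Guess factors from $A$ one at a time, store only their running product, and accept when it equals $b$. This takes nondeterministic linear space, so~\cite{Savitch} applies.
\end{proof}

\begin{thm}\label{thm:t3}
For $m\geq3$ the problem $\smp(T_m)$ is \pspace-hard.
\end{thm}

\begin{proof}
Name three of the letters $0,1,\infty$. For binary words $u,v$ of the same length, let $[u\mapsto v]$ be the tuple over $T_m$ whose $i$-th entry sends $u(i)$ to $v(i)$ and all other letters to $\infty$. Tuples act on words coordinatewise. Thus $[u\mapsto v]$ sends $u$ to $v$, and it sends every other word to a word containing $\infty$.

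Fix a language in \pspace{} and a deterministic one-tape Turing machine $M$ for it, with state set $Q$ and tape alphabet $\Gamma$. With the usual normalizations, $M$ moves its head in every step, stays on input $w$ within cells $1,\dots,s$, where $s$ is a polynomial in $|w|$, and has a single accepting configuration: blank tape, head on cell $1$, accepting state.

Write configurations as words of length $s$ over $\Gamma\cup(Q\times\Gamma)$, with the state attached to the scanned cell. An instruction that changes state $q$ to $q'$ and symbol $\alpha$ to $\alpha'$ is then carried out by the rewriting rules
\[
(q,\alpha)\,\beta\to\alpha'\,(q',\beta)
\qquad\text{or}\qquad
\beta\,(q,\alpha)\to(q',\beta)\,\alpha'
\qquad(\beta\in\Gamma),
\]
according as the head moves right or left. Encode the elements of $\Gamma\cup(Q\times\Gamma)$ by distinct binary words of a fixed length $\ell$. Configurations become binary words of length $n:=\ell s$, and the two sides of a rule become binary words of length $2\ell$. Let $R\subseteq T_m^n$ consist of the tuples
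\[
r=(\underbrace{\id,\dots,\id}_{\ell(j-1)},\,[u\mapsto v],\,\underbrace{\id,\dots,\id}_{\ell(s-j-1)})
\]
for all rules $u\to v$ and all $j\in[s-1]$. If cells $j,j+1$ of a configuration read $u$, then $r$ sends this configuration to its successor. Otherwise $r$ produces an entry $\infty$.

Let $x$ be the initial configuration on input $w$, and let $y$ be the accepting configuration. We claim that
\begin{equation}\label{eq:tm}
M\text{ accepts }w\quad\text{iff}\quad[x\mapsto y]\in\gen{R\cup\{[x\mapsto x]\}}.
\end{equation}
Note that every entry of every generator fixes $\infty$. If $M$ accepts $w$, its steps give $r_1,\dots,r_t\in R$ whose product sends $x$ to $y$. Then $[x\mapsto x]\,r_1\cdots r_t=[x\mapsto y]$.

Conversely, suppose that $[x\mapsto y]$ is a product of generators, and apply its factors to $x$ one after the other. We end with $y$, so $\infty$ never appears. Hence each factor from $R$ performs a step of $M$, and each factor $[x\mapsto x]$ leaves the configuration unchanged. So $M$ reaches $y$.

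This proves~\eqref{eq:tm}. The instance consists of $O(s)$ tuples of length $O(s)$ and is computable from $w$ in polynomial time.
\end{proof}

The entries used above are $\id$ and the four maps $[p\mapsto q]$ with $p,q\in\{0,1\}$. Together with the constant map $\infty$ they form $B_2^1$. So the same proof gives Steindl's theorem~\cite{Steindl} that $\smp(B_2^1)$ is \pspace-complete.

The next result completes the proof of Theorem~\ref{thm:tn}.

\begin{thm}\label{thm:t2}
There is a polynomial time algorithm for $\smp(T_2)$.
\end{thm}

\begin{proof}
Each element of $T_2$ is a constant map or a permutation whose square is $\id$. In particular the identity tuple lies in $\gen A$ iff $A$ contains an invertible tuple. So it is enough to decide membership in the monoid $A^*$ generated by $A$.

Let $G\subseteq A^*$ be the group generated by the invertible tuples in $A$; it is trivial if there are none. For a tuple $a$ let $K(a):=\{i\mid a(i)\text{ is constant}\}$. Call $(a,g)\in A\times G$ a \emph{match} if $K(a)\neq\emptyset$ and $ag$ agrees with $b$ on $K(a)$.

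\begin{algorithm}[ht]
\caption{Membership in a submonoid of $T_2^n$.}\label{alg:t2}
\begin{algorithmic}[1]
\Input $A\subseteq T_2^n$, $b\in T_2^n$.
\Output Is $b\in A^*$?
\While{$b\notin G$}
\State find a match $(a,g)$; \Return false if there is none
\State delete the coordinates in $K(a)$ from all tuples, and update $G$
\EndWhile
\State \Return true
\end{algorithmic}
\end{algorithm}

\emph{Correctness of Algorithm~\ref{alg:t2}.}
If $b\in A^*\setminus G$, write $b=cag$, where $c\in A^*$, $a\in A$ is the last non-invertible factor, and $g\in G$. On $K(a)$ we have $ca=a$, so $(a,g)$ is a match. Hence both answers are correct for the instance at hand when they are returned.

It remains to see that a deletion preserves the answer. Clearly a positive instance stays positive. Conversely, let $(a,g)$ be any match, and suppose that $c\in A^*$ agrees with $b$ outside $K(a)$. The tuple $(ag)^2$ has the constant map $b(i)$ at each $i\in K(a)$ and has $\id$ elsewhere. Therefore $b=c(ag)^2\in A^*$.

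\emph{Complexity of Algorithm~\ref{alg:t2}.}
Each completed round deletes a coordinate, and $b\in G$ holds once none is left. So there are at most $n$ rounds. The invertible tuples form a vector space over $\Z_2$, in which $G$ is given by a spanning set. A tuple $a$ can occur in a match only if $\emptyset\neq K(a)\subseteq K(b)$, and then being a match just prescribes the entries of $g$ on $K(a)$. Thus a round amounts to at most $|A|+1$ linear systems over $\Z_2$.
\end{proof}

The consequence for automata drawn in~\cite{BKMS} can be read off from the set $R$.

\begin{clr}
It is \pspace-complete to decide whether given deterministic automata with three states each accept a common word.
\end{clr}

\begin{proof}
For the upper bound, guess the word letter by letter. For hardness, take $R,x,y$ from the proof of Theorem~\ref{thm:t3} with $m=3$. Let the $i$-th automaton have alphabet $R$, initial state $x(i)$, and accepting state $y(i)$, and let the letter $r$ act as $r(i)$. These $n$ automata accept a common word iff $M$ accepts $w$.
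\end{proof}

\section{Nilpotent semigroups}\label{sec:nil}

From now on $S$ is a finite commutative semigroup. Fix $\omega\geq1$ such that $x^\omega$ is idempotent for all $x\in S$, and hence for all $x\in S^n$; for instance $\omega=|S|!$. If $x$ lies in a group, then $x^\omega$ is the identity of that group, so $x^{\omega+1}=x$. Conversely, if $x^k=x$ for some $k\geq2$, then $\gen x$ is a group.

\begin{dfn}
A semigroup with zero is \emph{nilpotent} if, for some $d$, all products of $d$ elements are zero. For an ideal $C$ of $S$, the \emph{Rees quotient} $S/C$ is obtained by collapsing $C$ to a zero, and $S$ is called an \emph{ideal extension} of $C$ by $S/C$.
\end{dfn}

The only idempotent of a nilpotent semigroup is its zero. Put
\[
I:=\{a\in S\mid ea=a\text{ for some idempotent }e\in S\}.
\]
This is an ideal, it contains all idempotents, and it lies in every ideal that does so. Hence $I$ is the ideal in condition~\eqref{c:ideal} of Theorem~\ref{thm:comm}, and condition~\eqref{c:group} says that $a^{\omega+1}=a$ for all $a\in I$.

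\begin{lma}\label{lma:long}
Every product of more than $|S|$ elements of $S$ lies in $I$. In particular $S/I$ is nilpotent.
\end{lma}

\begin{proof}
Two prefixes of the product have the same value, say $p=pq$. Then $p=pq^\omega\in I$, and so the whole product is in $I$.
\end{proof}

\section{Clifford semigroups}\label{sec:clifford}

\begin{dfn}
A \emph{Clifford semigroup} is a semigroup that is a union of subgroups and in which each idempotent commutes with all elements.
\end{dfn}

Our algorithm ends with the following standard form of Gaussian elimination.

\begin{lma}\label{lma:abelian}
Membership in a subgroup of $\Z_{m_1}\times\dots\times\Z_{m_r}$ given by generators can be decided in polynomial time, provided that the moduli $m_i\geq1$ are bounded by a constant.
\end{lma}

\begin{proof}
By subtracting generators from one another as in Euclid's algorithm, arrange that all generators except one, say $g$, have first entry $0$. Reject if the first entry of the target is not a multiple of $g(1)$ in $\Z_{m_1}$. Otherwise make it $0$ by subtracting a multiple of $g$, and replace $g$ by $tg$, where $t$ is the order of $g(1)$. The new generators span exactly those elements of the subgroup whose first entry is $0$. Drop the first coordinate and repeat. The number of generators never grows.
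\end{proof}

\begin{algorithm}[ht]
\caption{$\smp(S)$ for commutative $S$ satisfying condition~\eqref{c:group}.}\label{alg:comm}
\begin{algorithmic}[1]
\Input $A\subseteq S^n$, $b\in S^n$.
\Output Is $b\in\gen A$?
\If{$b^{\omega+1}\neq b$}
\State \Return whether $b$ is a product of at most $|S|$ factors from $A$\label{l:short}
\EndIf
\State $B:=\{a\in A\mid a^\omega b=b\}$; \Return false if $B=\emptyset$\label{l:B}
\State $e:=\prod_{a\in B}a^\omega$
\State \Return whether $b\in\gen{eB}$\label{l:group}
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:easy}
If $S$ satisfies condition~\eqref{c:group} of Theorem~\ref{thm:comm}, then Algorithm~\ref{alg:comm} decides $\smp(S)$ in polynomial time.
\end{thm}

\begin{proof}
\emph{Correctness of Algorithm~\ref{alg:comm}.}
If $b^{\omega+1}\neq b$, then some entry of $b$ lies outside $I$, and Lemma~\ref{lma:long} justifies line~\ref{l:short}.

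Now let $b^{\omega+1}=b$. A positive answer is correct since $eB\subseteq\gen A$. Conversely, suppose that $b=a_1\cdots a_t$ with all $a_j\in A$. Then $b=b^{\omega+1}$ is a multiple of the idempotent $a_j^\omega$, so $a_j\in B$ for every $j$. In particular line~\ref{l:B} does not reject. As $e$ is idempotent and $eb=b$, we obtain $b=(ea_1)\cdots(ea_t)\in\gen{eB}$.

\emph{Complexity of Algorithm~\ref{alg:comm}.}
Line~\ref{l:short} inspects $O(|A|^{|S|})$ products, so only line~\ref{l:group} needs an argument. For $a\in B$ we have $(ea)^\omega=e$. Hence $\gen{eB}$ is a subgroup of $H_1\times\dots\times H_n$, where $H_i$ is the group of units of the monoid $e(i)S$. Each $H_i$ is abelian of order at most $|S|$. Reject if $b(i)\notin H_i$ for some $i$. Otherwise split the $H_i$ into cyclic factors and apply Lemma~\ref{lma:abelian}.
\end{proof}

\begin{lma}\label{lma:equiv}
The four conditions of Theorem~\ref{thm:comm} are equivalent.
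\end{lma}

\begin{proof}
\eqref{c:group}$\Rightarrow$\eqref{c:ideal}: The ideal $I$ is commutative and is the union of the groups $\gen a$ for $a\in I$.

\eqref{c:ideal}$\Rightarrow$\eqref{c:ext}: Take $C=I$ and use Lemma~\ref{lma:long}.

\eqref{c:ext}$\Rightarrow$\eqref{c:embed}: Since $S/C$ is nilpotent, the ideal $C$ contains all idempotents, and hence all elements $x^{\omega+1}$. By commutativity
\[
S\to C\times S/C,\quad x\mapsto(x^{\omega+1},\,x/C),
\]
is a homomorphism. It is injective because the second component identifies only elements of $C$, and the first component fixes these.

\eqref{c:embed}$\Rightarrow$\eqref{c:group}: View $S$ inside $C\times N$. The $N$-component of an idempotent $e$ is $0$, and so is that of $a=ea$. Thus $a$ lies in a subgroup of $C\times\{0\}$, whence $a^{\omega+1}=a$.
\end{proof}

\section{Commutative semigroups}\label{sec:comm}

It remains to treat the case that condition~\eqref{c:group} fails. Here we follow~\cite{BKMS}.

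\begin{lma}\label{lma:np}
For every finite commutative semigroup $S$, the problem $\smp(S)$ belongs to \np.
\end{lma}

\begin{proof}
Since $a^{2\omega}=a^\omega$, the elements of $\gen A$ are the nonempty products $\prod_{a\in A}a^{k_a}$ with $0\leq k_a<2\omega$. The exponents serve as a certificate.
\end{proof}

\begin{lma}\label{lma:hard}
If $S$ violates condition~\eqref{c:group} of Theorem~\ref{thm:comm}, then $\smp(S)$ is \np-hard.
\end{lma}

\begin{proof}
We reduce from the following \np-complete problem~\cite{Karp}.
\dproblem{EXACT COVER}{a nonempty set $[n]$ and subsets $X_1,\dots,X_k$ of it}{Is $[n]$ a disjoint union of some of the $X_j$?}
Choose an idempotent $e$ and an element $a=ea$ such that $\gen a$ is not a group. With the convention $a^0:=e$, the equation $a^t=a$ holds only for $t=1$. Let $c_j\in S^n$ have entry $a$ on $X_j$ and entry $e$ elsewhere. The $i$-th entry of a product of these tuples is $a^t$, where $t$ counts the factors $c_j$ with $i\in X_j$. So the product equals $(a,\dots,a)$ iff the corresponding sets cover every point exactly once. Hence an exact cover exists iff $(a,\dots,a)\in\gen{c_1,\dots,c_k}$.
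\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Lemma~\ref{lma:equiv} gives the equivalence. If condition~\eqref{c:group} holds, apply Theorem~\ref{thm:easy}. If it fails, apply Lemmas~\ref{lma:np} and~\ref{lma:hard}.
\end{proof}

\section{Conclusion}

The proofs show what separates two letters from three. With a third letter, a generator can test a bit and record a failure permanently, and this suffices to run a Turing machine. With two letters, a non-invertible entry erases whatever happened before it, so its coordinate can be repaired at the end of the product. For commutative semigroups, Algorithm~\ref{alg:comm} uses condition~\eqref{c:group} only in line~\ref{l:short}. Thus targets that generate a group are easy over every finite commutative semigroup, and the dichotomy is decided by the remaining targets alone.

We have not addressed the question, raised in~\cite{BKMS}, whether \polyt, \np-complete, and \pspace-complete are the only possibilities for the \smp{} of a finite semigroup.

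\begin{thebibliography}{10}

\bibitem{Beaudry}
M.~Beaudry.
Membership testing in commutative transformation semigroups.
\emph{Inform. and Comput.}, 79:84--93, 1988.

\bibitem{BKMS}
A.~Bulatov, M.~Kozik, P.~Mayr, and M.~Steindl.
The subpower membership problem for semigroups.
\emph{Internat. J. Algebra Comput.}, 26:1435--1451, 2016. arXiv:1603.09333.

\bibitem{Bylander}
T.~Bylander.
The computational complexity of propositional STRIPS planning.
\emph{Artificial Intelligence}, 69:165--204, 1994.

\bibitem{FSTW}
L.~Fleischer, F.~Stober, A.~Thumm, and A.~Wei\ss.
Membership and conjugacy in inverse semigroups.
arXiv:2502.10103, 2025.

\bibitem{HD}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoret. Comput. Sci.}, 343:72--96, 2005.

\bibitem{JLL}
N.~D. Jones, L.~H. Landweber, and Y.~E. Lien.
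Complexity of some problems in Petri nets.
\emph{Theoret. Comput. Sci.}, 4:277--299, 1977.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Kozen}
D.~Kozen.
Lower bounds for natural proof systems.
In \emph{18th Annual Symposium on Foundations of Computer Science}, pages 254--266. IEEE, 1977.

\bibitem{Savitch}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. System Sci.}, 4:177--192, 1970.

\bibitem{Steindl}
M.~Steindl.
On semigroups with PSPACE-complete subpower membership problem.
\emph{J. Aust. Math. Soc.}, 106:127--142, 2019. arXiv:1604.01757.

\end{thebibliography}

\end{document}
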